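# A short proof of uniqueness and β-mixing for chains of infinite order with forbidden transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallesco, Gallo and Takahashi gave conditions under which a kernel with forbidden transitions on a countable alphabet has at most one stationary measure, which is then weak Bernoulli. We give a short self-contained proof whose deepest tool is martingale convergence. It also gives convergence in total variation from every past. Two of the hypotheses must be read letter by letter, as they are used in the original proof. A three-letter example shows that the theorem is false otherwise.

## 1. The theorem

Let $A$ be a countable alphabet. A *past* is a sequence $x=(\dots,x_{-1},x_0)$ of letters. A *future* is an element $w=(w_1,w_2,\dots)$ of $\Omega=A^{\{1,2,\dots\}}$. Write $\mathcal B$ for the Borel σ-field of $\Omega$, $\theta$ for the left shift, and $[u]$ for the set of futures that begin with the word $u$. For probability measures, $\|P-Q\|=\sup_B|P(B)-Q(B)|$.

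A *kernel* is a measurable function $g\ge0$ on pasts with $\sum_a g(xa)=1$ for all $x$. The law $P^x$ of the future after $x$ is defined by $P^x[u]=\prod_{k=1}^n g(xu_1^k)$ for $u\in A^n$. Thus

$$P^x\big([u]\cap\theta^{-n}B\big)=P^x[u]\,P^{xu}(B)\qquad(u\in A^n,\ B\in\mathcal B).\tag{1}$$

The word $u$ is *allowed after* $x$ if $P^x[u]>0$.

A *stationary measure* for $g$ is the law $\mu$ of a stationary process $(X_n)_{n\in\mathbb Z}$ such that, given $X_{-\infty}^n=x$, the sequence $X_{n+1}^\infty$ has law $P^x$. Let $\mu_-$ and $\mu_+$ be the laws of $X_{-\infty}^0$ and $X_1^\infty$, and put

$$d_n(x)=\|P^x\circ\theta^{-n}-\mu_+\|.$$

The measure $\mu$ is *weak Bernoulli*, or *β-mixing*, if

$$\big\|\operatorname{Law}(X_{-\infty}^0,X_{n+1}^\infty)-\mu_-\otimes\mu_+\big\|=\int d_n\,d\mu_-\longrightarrow0 .\tag{2}$$

A *zero* of $g$ is a pair $(x,a)$ with $g(xa)=0$. It is *$k$-local* if $g(x'a)=0$ for every past $x'$ with the same last $k$ letters as $x$. It is *local* if it is $k$-local for some $k$.

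Fix $K\ge1$ and a nonempty set $\mathcal P\subset A^K$. Let $s(x)$ be the word formed by the last $K$ letters of $x$, and call $x$ *good* if $s(x)\in\mathcal P$. The hypotheses are as follows.

- **(A1)** If $x$ is good and $g(xa)>0$, then $xa$ is good.
- **(A2)** For every good $x$ there is an $r$ such that every word of $\mathcal P$ equals $s(xu)$ for some $u\in A^r$ allowed after $x$.
- **(A3)** For every $x$ and $P^x$-almost every $w$, some $xw_1^n$ is good.
- **(B)** Every local zero $(x,a)$ with $x$ good is $K$-local.
- **(C)** For every good $x$ there is a word $v_x$, allowed after $x$, such that every zero $(xu,a)$ in which $u$ contains $v_x$ is local.
- **(H)** For all pasts $x,y$ and $P^x$-almost every $w$,
$$\sum_{k\ge0}\sum_{a\in A}\Big(\sqrt{g(xw_1^ka)}-\sqrt{g(yw_1^ka)}\Big)^2<\infty .$$

**Theorem.** *Under these hypotheses, $g$ has at most one stationary measure. If it exists, it is weak Bernoulli, and $d_n(x)\to0$ for every past $x$.*

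Apart from the last assertion, this is Theorem 1 of Gallesco, Gallo and Takahashi [1]. Condition (H) is their assumption $\sqrt g\in\mathcal W^2$. Conditions (A1)–(A3) follow directly from items (i)–(iii) of their essential row irreducibility [1, Definition 3]. For (A2), a path of length $r$ in their matrix $\underline M_K$ spells the required word. Conditions (B) and (C) are theirs, with one necessary correction.

**The correction.** The definitions printed in [1] record only the past $x$ of a zero $(x,a)$, and forget the letter $a$. Taken literally, they give the following conditions.

- **(B°)** A good past that has a local zero has a $K$-local zero, possibly at another letter.
- **(C°)** The same as (C), except that if $xu$ has a zero, it need only have a local zero, possibly at another letter.

With these conditions the theorem is false (Section 4.1). The proof in [1] uses (B) and (C): its Proposition 1 treats every transition that is not a $K$-local zero as allowed once $v_x$ has been read.

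The two readings agree when no past forbids two letters, and so on every binary alphabet. They also agree when all zeros are $K$-local. These cases include the six examples of [1]. Section 4.2 gives the exact condition under which a kernel satisfying (H) has the conclusion stated in [1].

## 2. Earlier work and what is new

Johansson and Öberg [2] proved uniqueness for positive kernels on a finite alphabet with square-summable variations. Johansson, Öberg and Pollicott [3] extended this to countable alphabets, using the absolute continuity criterion of Kabanov, Liptser and Shiryaev [4]. For positive continuous kernels on a finite alphabet, Gallesco, Gallo and Takahashi [5] studied the tail σ-field and obtained β-mixing and convergence in total variation from (H).

For the theorem with forbidden transitions, the only earlier proof I know is that of [1]. It has five parts:

1. Boolean matrix computations, showing that the finite-dimensional laws from two good pasts are equivalent after a deterministic time;
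2. the criterion of [4], which is quoted;
3. a separate first-entrance argument for pasts that are not good;
4. for uniqueness, an ergodic decomposition theorem for compatible measures, derived in an appendix from the theory of specifications;
5. for β-mixing, a criterion of Tong and van Handel [6, Corollary 2.8], which is quoted.

The proof below makes two changes.

First, it repairs one trajectory at a time, and lets the length of the repair depend on the trajectory (Lemma 1). This replaces parts 1 and 3.

Second, it shows in a few lines that *every* stationary measure has trivial tail (Lemma 4). Uniqueness and β-mixing then follow from the same limit, so parts 4 and 5 are not needed.

We also prove what is needed of part 2. Lemma 2 is a form of the sufficiency half of the criterion of [4]. Its proof shortens the classical martingale argument recalled in [3], by using square roots in place of truncated logarithms. Lemma 4 is an analogue of Doob's theorem for Markov chains (see [7]) and is related to the zero–two laws of [6]. None of these results is assumed.

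Besides the proof, the new results are convergence from every past in this generality, the counterexample, and the exact condition in Section 4.2.

## 3. Proof

Let $S_y$ be the set of futures all of whose prefixes are allowed after $y$, so that $P^y(S_y)=1$. Let $\widehat S_y$ be the set of futures that differ from some element of $S_y$ in only finitely many places. It is the countable union

$$\widehat S_y=\bigcup_{v\text{ allowed after }y}\theta^{-|v|}S_{yv}.\tag{3}$$

Let $\mathcal T=\bigcap_n\theta^{-n}\mathcal B$ be the tail σ-field. For $B\in\mathcal T$, define $B_n$ by $B=\theta^{-n}B_n$. Since $\theta$ is onto, $B_n=\theta^{-m}B_{n+m}$ for all $m$, so $B_n\in\mathcal T$.

### Repairing a trajectory

**Lemma 1.** *Under (A1)–(A3), (B) and (C), we have $P^x(\widehat S_y)=1$ for all pasts $x,y$.*

*Proof.* By (A3) and (A1), for $P^x$-almost every $w\in S_x$ there is a $T$ such that $xw_1^m$ is good for all $m\ge T$. Fix such $w$ and $T$.

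For the same reason, there is a word $t$ of length at least $T$, allowed after $y$, such that $z=yt$ is good. The past $zv_z$ is also good. Let $r$ be its number from (A2), and put $n=|t|+|v_z|+r$. Since $s(xw_1^n)\in\mathcal P$, there is a word $u\in A^r$, allowed after $zv_z$, with $s(zv_zu)=s(xw_1^n)$. The word $v=tv_zu$ has length $n$ and is allowed after $y$.

For $m\ge n$, the pasts $yvw_{n+1}^m$ and $xw_1^m$ have the same last $K$ letters, so both are good. If $(yvw_{n+1}^m,w_{m+1})$ were a zero, it would be local by (C), and hence $K$-local by (B). This would give $g(xw_1^{m+1})=0$, contrary to $w\in S_x$. So $vw_{n+1}^\infty\in S_y$. ∎

### Comparing null sets

**Lemma 2.** *Under (H), for all pasts $x,y$ and all $B\in\mathcal B$, if $P^y(B)=0$ then $P^x(B\cap S_y)=0$.*

*Proof.* Work under $P^x$. Put $p_k(a)=g(xw_1^{k-1}a)$, $q_k(a)=g(yw_1^{k-1}a)$, and

$$h_k=\sum_a\Big(\sqrt{p_k(a)}-\sqrt{q_k(a)}\Big)^2,\qquad \xi_k=\sqrt{\frac{q_k(w_k)}{p_k(w_k)}}-1 .$$

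Then

$$E[\xi_k\mid w_1^{k-1}]=\sum_a\sqrt{p_k(a)q_k(a)}-1=-\frac{h_k}2,\qquad E[\xi_k^2\mid w_1^{k-1}]\le h_k .$$

Fix $c\in\mathbb N$. The indicator $I_k$ of $\{h_1+\dots+h_k\le c\}$ depends only on $w_1^{k-1}$, and $\sum_k I_kh_k\le c$. Hence $E\sum_k I_k\xi_k^2\le c$, and the martingale $\sum_{k\le n}I_k(\xi_k+h_k/2)$ is bounded in $L^2$. So $\sum\xi_k^2$ and $\sum\xi_k$ converge almost surely on $\{\sum h_k\le c\}$. Letting $c\to\infty$ and using (H), they converge almost surely.

On $S_y$ no factor $1+\xi_k$ vanishes. Since $\log(1+\xi)=\xi+O(\xi^2)$ as $\xi\to0$, the ratio

$$\frac{P^y[w_1^n]}{P^x[w_1^n]}=\prod_{k\le n}(1+\xi_k)^2$$

has a positive limit almost surely on $S_y$. Thus, up to a $P^x$-null set, $S_y$ is covered by the sets

$$G_j=\{w:\ P^x[w_1^n]\le j\,P^y[w_1^n]\text{ for all }n\},\qquad j\in\mathbb N .$$

The inequality $P^x(B\cap G_j)\le jP^y(B)$ holds for $B=[u]$ by the definition of $G_j$. By countable additivity and the monotone class theorem, it holds for all $B\in\mathcal B$. The lemma follows. ∎

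**Lemma 3.** *Under (H), if $P^x(\widehat S_y)=1$ then $P^x\ll P^y$ on $\mathcal T$.*

*Proof.* Let $B\in\mathcal T$ with $P^y(B)=0$, and let $v\in A^n$ be allowed after $y$. By (1), $P^{yv}(B_n)=0$. By (1) and Lemma 2,

$$P^x(B\cap\theta^{-n}S_{yv})=\sum_{u\in A^n}P^x[u]\,P^{xu}(B_n\cap S_{yv})=0 .$$

Now (3) gives $P^x(B)=P^x(B\cap\widehat S_y)=0$. ∎

### A zero–one law

**Lemma 4.** *Let $\mu$ be a stationary measure, and let $U$ be a Borel set of pasts with $\mu_-(U)=1$. Suppose that the measures $P^x$, $x\in U$, all have the same null sets in $\mathcal T$. Then $d_n(x)\to0$ for every $x\in U$.*

*Proof.* The mixture $\mu_+=\int P^x\,\mu_-(dx)$ has these same null sets in $\mathcal T$.

Suppose that $B\in\mathcal T$ and $0<\mu_+(B)<1$. By Lévy's martingale convergence theorem,

$$M_n:=P^{X_{-\infty}^n}(B_n)=\mu\big(X_1^\infty\in B\mid X_{-\infty}^n\big)\longrightarrow \mathbf 1_B(X_1^\infty)\quad\text{almost surely.}$$

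Since $X_{-\infty}^n$ has law $\mu_-$,

$$\int P^x(B_n)\,P^x(B_n^c)\,\mu_-(dx)=E_\mu[M_n(1-M_n)]\longrightarrow0 .\tag{4}$$

On the other hand, $\mu_+(B_n)=\mu_+(B)$ and $\mu_+(B_n^c)=\mu_+(B^c)$ are positive constants. For each $x\in U$ we have $\mu_+\ll P^x$ on $\mathcal T$. The ε–δ form of absolute continuity therefore gives $\inf_n P^x(B_n)P^x(B_n^c)>0$ for each $x\in U$. This contradicts (4).

So $\mu_+$ takes only the values $0$ and $1$ on $\mathcal T$. For $x\in U$, the measure $P^x$ has the same null sets there, and hence $P^x=\mu_+$ on $\mathcal T$. Let $f$ be the density of $P^x-\mu_+$ with respect to $Q=(P^x+\mu_+)/2$. By the shift invariance of $\mu_+$ and backward martingale convergence,

$$2d_n(x)=E_Q\big|E_Q[f\mid\theta^{-n}\mathcal B]\big|\longrightarrow E_Q\big|E_Q[f\mid\mathcal T]\big|=0 .\qquad∎$$

### Proof of the theorem

Let $\mu$ be a stationary measure. By Lemmas 1 and 3, all the measures $P^x$ have the same null sets in $\mathcal T$. By Lemma 4, $d_n(x)\to0$ for every $x$.

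Any stationary measure $\nu$ satisfies $\nu_+=\int P^x\circ\theta^{-n}\,\nu_-(dx)$ for all $n$. By bounded convergence,

$$\|\nu_+-\mu_+\|\le\int d_n\,d\nu_-\longrightarrow0 .\tag{5}$$

So $\nu_+=\mu_+$, and $\nu=\mu$ by stationarity. The limit in (5) with $\nu=\mu$ is (2), so $\mu$ is weak Bernoulli. ∎

## 4. The hypotheses

This section is not needed for the proof above.

### 4.1 The literal reading is false

Let $A=\{0,1,2\}$. Define the *mode* $m(x)$ of a past to be $c\in\{1,2\}$ if the most recent occurrence in $x$ of either $11$ or $22$ is $cc$. Put $m(x)=1$ if neither word occurs. Let $g(x\,\cdot)$ be the uniform distribution on

$$\begin{cases}\{0,1,2\}&\text{if }x_0=0,\\ \{0,x_0\}&\text{if }x_0=m(x),\\ \{0\}&\text{if }x_0=3-m(x).\end{cases}$$

This kernel satisfies every printed hypothesis of [1, Theorem 1], with $K=1$ and $\mathcal P=A$.

*Irreducibility.* The steps $a\to0$ and $0\to a$ are always allowed. In the notation of [1], every entry of $\underline M_1^2$ is therefore $1$, and no nonempty proper subset of $A$ is closed. This gives essential row irreducibility.

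*Conditions (B°) and (C°).* A past that ends in $0$ has no zero. Every other past has a $1$-local zero, because the steps $1\to2$ and $2\to1$ are always forbidden. In the notation of [1], $\mathcal D=\mathcal D^{(1)}$, so both conditions hold trivially.

*Condition (H).* After any past, the next three letters are $011$ or $022$ with probability at least $1/18$. So almost surely $11$ or $22$ occurs in $w$. From then on $xw_1^k$ and $yw_1^k$ have the same mode and the same last letter, and the terms in (H) vanish.

*Failure of uniqueness.* Freezing the mode at $c$ defines an irreducible Markov chain on $A$. Under its stationary law $\mu_c$, the past almost surely contains $cc$ and does not contain the other of the words $11$, $22$. Its mode is therefore $c$, so $\mu_c$ is a stationary measure for $g$. The measures $\mu_1$ and $\mu_2$ differ, since only the first gives positive probability to $11$.

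In fact, neither condition can be left in its printed form. The kernel above satisfies (C), with $v_x=0cc$ and $c=m(x)$. So (B) cannot be replaced by (B°).

To treat (C), modify $g$ on pasts with $x_0=3-m(x)$ that have only a finite number $N$ of nonzero letters. After such a past, repeat $x_0$ with probability $2^{-N}$, and write $0$ otherwise. No zero of the form $(x,x_0)$ is now local, so (B) holds. Irreducibility, (C°) and the two stationary measures are unaffected.

Condition (H) also survives. Once $11$ or $22$ has occurred in $w$, its $k$-th term vanishes if $w_k=0$, and is at most $2^{1-j}$ if $w_k$ is the $j$-th nonzero letter of $w$. So (C) cannot be replaced by (C°).

### 4.2 The exact condition

Conditions (A1)–(C) were used only in Lemma 1. The conclusion of that lemma, on a large enough set of pasts, is also necessary.

**Proposition.** *Assume (H), and assume that a stationary measure $\mu$ exists. The following are equivalent.*

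1. *The measure $\mu$ is the only stationary measure, and it is weak Bernoulli.*
2. *There is a Borel set $U$ of pasts such that $\nu_-(U)=1$ for every stationary measure $\nu$, and $P^x(\widehat S_y)=1$ for all $x,y\in U$.*

*Proof.* Assume 2. Lemmas 3 and 4 give $d_n\to0$ on $U$. Then (5) holds for every stationary $\nu$, which gives 1.

Assume 1. The sequence $d_n(x)$ is nonincreasing, so (2) shows that $U=\{x:d_n(x)\to0\}$ has full $\mu_-$-measure. For $x,y\in U$, both $P^x$ and $P^y$ agree with $\mu_+$ on $\mathcal T$. The set $\widehat S_y$ is Borel by (3) and is invariant under finite changes, so it belongs to $\mathcal T$. Hence $P^x(\widehat S_y)=P^y(\widehat S_y)=1$. ∎

Thus Lemmas 2–4 apply to every kernel that satisfies (H) and has a unique, weak Bernoulli stationary measure, whichever reading of the hypotheses is adopted.
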